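\documentclass[reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{{\mathbb T^2}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\de}{\,\mathrm d}
\newcommand{\dist}{\mathbf d}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\title[An elementary proof of the PDE estimate for random matching]
{An elementary proof of the sharp PDE estimate for random two-dimensional
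matching with power cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ambrosio, Vitillaro and Trevisan proved that, for every $p>1$, the expected
$p$-cost of matching two random samples on the two-dimensional torus agrees to
first order with the expected energy of a $q$-Poisson equation. We give a short
self-contained proof. Since a matching has finitely many displacements, the
Hopf--Lax semigroup can be replaced by a minimum of finitely many translates of
the potential, and the energy of this minimum is controlled by testing the
equation. The proof uses no viscosity solutions, elliptic regularity, optimal
maps or singular integrals. It also gives convergence in $L^1$, with a rate.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\T=\R^2/\Z^2$ be the flat torus, with distance $\dist$ and Lebesgue measure
$\mm$, and let $X_1,Y_1,X_2,Y_2,\dots$ be independent points with law $\mm$. Fix
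$p>1$ and put $q=p/(p-1)$. The random bipartite matching problem asks for the
behavior, as $n\to\infty$, of the transport cost $W_p^p(\mu^n,\nu^n)$ between
\[
\mu^n=\frac1n\sum_{i=1}^n\delta_{X_i}\qquad\text{and}\qquad
\nu^n=\frac1n\sum_{i=1}^n\delta_{Y_i}.
\]

The order of magnitude $(n^{-1}\ln n)^{p/2}$ goes back to \cite{AKT}. For $p=2$,
the leading constant was predicted in \cite{CLPS} by means of a Poisson equation,
and the prediction was confirmed in \cite{AST} and refined in \cite{AG}. For
general $p>1$, Ambrosio, Vitillaro and Trevisan \cite{AVT} reduced the problem to
a nonlinear Poisson equation with random right hand side. Starting from this
reduction, Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT} have recently
identified the leading constant for every $p$. The purpose of this note is to
give a simpler proof of the theorem of \cite{AVT}.

The equation arises as follows. If two densities $\rho_0,\rho_1$ are close to
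$1$, a displacement field $J$ carrying the first to the second satisfies
approximately $\dive J=\rho_0-\rho_1$, and costs approximately
$\int_\T|J|^p\de\mm$. The best field under this linear constraint is
$J=|\nabla\phi|^{q-2}\nabla\phi$, where $\phi\in H^{1,q}(\T)$ is the unique
function with zero mean such that
\begin{equation}\label{eq:pde}
\int_\T|\nabla\phi|^{q-2}\langle\nabla\phi,\nabla\eta\rangle\de\mm
=\int_\T(\rho_1-\rho_0)\eta\de\mm\qquad\forall\eta\in H^{1,q}(\T),
\end{equation}
and its cost is $\int_\T|\nabla\phi|^q\de\mm$. To apply this to empirical
measures one first smooths them with the heat semigroup $P_t$. Throughout, we
identify an absolutely continuous measure with its density.

\begin{theorem}[Main result]\label{thm:main}
Assume that $t_n\gg n^{-1}\ln n$ and $\ln(nt_n)\ll\ln n$, that is,
\[
\eps_n:=\sqrt{\frac{\ln n}{nt_n}}+\sqrt{\frac{\ln(nt_n)}{\ln n}}\longrightarrow0.
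\]
Let $\phi_n$ solve \eqref{eq:pde} with $\rho_0=P_{t_n}\mu^n$ and
$\rho_1=P_{t_n}\nu^n$. Then, for some $C=C(p)$ and all large $n$,
\begin{equation}\label{eq:rate}
\E\biggl|W_p^p(\mu^n,\nu^n)-\int_\T|\nabla\phi_n|^q\de\mm\biggr|
\le C\eps_n\Bigl(\frac{\ln n}{n}\Bigr)^{p/2}.
\end{equation}
In particular,
\[
\lim_{n\to\infty}\Bigl(\frac n{\ln n}\Bigr)^{p/2}
\biggl|\E\bigl[W_p^p(\mu^n,\nu^n)\bigr]
-\E\biggl[\int_\T|\nabla\phi_n|^q\de\mm\biggr]\biggr|=0.
\]
\end{theorem}

The last assertion is \cite[Theorem~1.1]{AVT}, with the same hypotheses. As in
that paper, we combine a few probabilistic estimates with a deterministic
comparison, which for us takes the following form.

\begin{theorem}\label{thm:det}
Let $\mu,\nu$ be finitely supported probability measures on $\T$, let $t>0$, and
let $\phi$ solve \eqref{eq:pde} with $\rho_0=P_t\mu$ and $\rho_1=P_t\nu$. If
$\|\rho_i-1\|_\infty\le\delta<1$ for $i=0,1$, then
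\begin{align}
W_p^p(\rho_0,\rho_1)&\le(1-\delta)^{1-p}\int_\T|\nabla\phi|^q\de\mm,
\label{eq:upper}\\
W_p^p(\mu,\nu)&\ge\bigl(p-(p-1)e^{3\delta}\bigr)\int_\T|\nabla\phi|^q\de\mm.
\label{eq:lower}
\end{align}
\end{theorem}

The difficulty lies in the lower bound. In \cite{AVT}, following the scheme of
\cite{AST}, it is obtained by showing that the bound on the $q$-Laplacian of
$\phi$ persists along the Hopf--Lax semigroup. That argument needs the
equivalence of weak and viscosity supersolutions \cite{JLM,JJ}, in both
directions, as well as the Lipschitz regularity of $\phi$. Another known way to
bound $W_p$ from below by a dual Sobolev norm is that of Loeper \cite{Lo} and
Peyre \cite{Pe} for $p=2$; see \cite{HK} for $p\ne2$ in convex domains. It rests
on the density bound along displacement interpolations \cite{Mc}, whose usual
proof requires optimal maps, their almost everywhere differentiability and the
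Jacobian equation.

We keep the Hopf--Lax formula and the Gronwall argument of \cite{AST,AVT}, but we
minimize only over the finitely many displacements of an optimal matching. A
finite minimum of translates of $\phi$ is a Sobolev function, so no regularity is
needed. We also do not propagate any bound on the $q$-Laplacian. It is enough
that a suitable energy decreases each time one more translate enters the minimum.
This last fact (Lemma~\ref{lem:min}) is a form of the classical lattice property
of supersolutions, for which see \cite[Chapter~3]{HKM}. The stability of
viscosity supersolutions under translations and infima was already pointed out in
\cite[Section~3]{AVT}. Our contribution is the finite, variational use of this
idea in Proposition~\ref{prop:key}.

The probabilistic part follows the plan of \cite{AST,AG,Le,AVT}, including the
splitting of the heat flow at time $1/n$ and the improved dispersion bound
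discovered in \cite{AG}. We prove all that we need from one elementary
exponential inequality. Working directly with vector fields removes the Riesz
transforms and the distinction between $p\le2$ and $p>2$, and it gives a
deterministic bound on the energy which disposes of the exceptional event.

\section{Preliminaries}

The letter $C$ denotes positive constants depending only on $p$. We write
$\|\cdot\|_r$ for the norm of $L^r(\T,\mm)$, and $\|\cdot\|_{L^p(\PP)}$ for the
$L^p$ norm of a random variable. The heat semigroup is $P_t\mu=h_t*\mu$, where
\[
h_t(x)=\sum_{k\in2\pi\Z^2}e^{-t|k|^2}e^{i\langle k,x\rangle}
\]
is the smooth positive density, modulo $\Z^2$, of a centered Gaussian vector with
covariance $2t\,\mathrm{Id}$.

\subsection{The Wasserstein distance}
The cost $W_p^p(\mu,\nu)$ is the minimum of $\int\dist^p\de\pi$ over the
couplings $\pi$ of $\mu$ and $\nu$, and $W_p$ is a distance, bounded by $1$.
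Adding an independent Gaussian vector to a point with law $\mu$ shows that
\begin{equation}\label{eq:disp}
W_p(\mu,P_t\mu)\le C\sqrt t.
\end{equation}
The next bound is well known \cite{Pe,Le}. We recall its proof, by the flow
construction of \cite{DM}.

\begin{proposition}\label{prop:flux}
Let $\rho_0,\rho_1$ be probability densities, let $J\in L^p(\T;\R^2)$ satisfy
$\dive J=\rho_0-\rho_1$ in the sense of distributions, and let $\kappa>0$.
\begin{itemize}
\item[(a)] If $\rho_0,\rho_1\ge\kappa$, then
$W_p(\rho_0,\rho_1)\le\kappa^{-1/q}\|J\|_p$.
\item[(b)] If $\rho_1\ge\kappa$, then
$W_p(\rho_0,\rho_1)\le p\,\kappa^{-1/q}\|J\|_p$.
\end{itemize}
\end{proposition}

\begin{proof}
Applying $P_\tau$ to $\rho_0,\rho_1,J$ preserves the hypotheses and does not
increase $\|J\|_p$. By \eqref{eq:disp} with $\tau\to0$, we may therefore assume
that all three are smooth and that the densities are positive. Put
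$\rho_s=(1-s)\rho_0+s\rho_1$ and $v_s=J/\rho_s$. Since
$\partial_s\rho_s+\dive(\rho_sv_s)=0$, the flow $F_s$ of $v_s$ pushes $\rho_0$ to
$\rho_s$. By Minkowski's inequality,
\[
W_p(\rho_0,\rho_1)\le\int_0^1\|v_s\circ F_s\|_{L^p(\rho_0)}\de s
=\int_0^1\biggl(\int_\T|J|^p\rho_s^{1-p}\de\mm\biggr)^{1/p}\de s.
\]
Now use $\rho_s\ge\kappa$ in case (a). In case (b) use $\rho_s\ge s\kappa$ and
$\int_0^1s^{-1/q}\de s=p$.
\end{proof}

\subsection{Sobolev functions}
We use the following textbook fact \cite[Lemmas~7.6 and~7.7]{GT}, on $\T$ and on
$(0,1)\times\T$: the minimum $u$ of finitely many functions $g_i\in H^{1,q}$
belongs to $H^{1,q}$, and the weak derivatives of $u$ and $g_i$ agree almost
everywhere on $\{u=g_i\}$.

If $\phi$ solves \eqref{eq:pde} and $J$ is a smooth field with
$\dive J=\rho_0-\rho_1$, the choice $\eta=\phi$ gives
\[
\int_\T|\nabla\phi|^q\de\mm=\int_\T\phi\,(\rho_1-\rho_0)\de\mm
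=\int_\T\langle J,\nabla\phi\rangle\de\mm.
\]
Hence, by H\"older's inequality,
\begin{equation}\label{eq:competitor}
\biggl(\int_\T|\nabla\phi|^q\de\mm\biggr)^{1/p}\le\|J\|_p.
\end{equation}

\subsection{Heat kernel estimates}
For $m\in\{0,1\}$ and $s>0$ we have
\begin{equation}\label{eq:theta}
\Theta_m(s):=\sum_{k\in2\pi\Z^2\setminus\{0\}}|k|^me^{-s|k|^2}
\le Cs^{-1-m/2}e^{-s}.
\end{equation}
Indeed, each term is at most $Cs^{-m/2}e^{-s}e^{-s|k|^2/4}$, and at most $Cr$
nonzero frequencies satisfy $|k|^2\le r$. For $0<a<b\le\infty$, consider the
smooth vector field with zero mean
\[
K_{a,b}=\int_a^b\nabla h_s\de s,\qquad\text{so that}\qquad
\dive K_{a,b}=h_b-h_a\quad(h_\infty:=1).
\]
By \eqref{eq:theta}, Parseval's identity and the inequality $x^2\le x$ on
$[0,1]$,
\begin{align}
\|K_{a,b}\|_\infty&\le\int_a^\infty\Theta_1(s)\de s\le Ca^{-1/2},
\label{eq:Ksup}\\
\|K_{a,b}\|_2^2&=\sum_{k\ne0}\frac{\bigl(e^{-a|k|^2}-e^{-b|k|^2}\bigr)^2}{|k|^2}
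\le\int_a^b\Theta_0(s)\de s\le C\int_a^b\frac{e^{-s}}s\de s.
\label{eq:Ktwo}
\end{align}

Our only probabilistic tool is Bernstein's bound on exponential moments. Let $S$
be a sum of $n$ independent centered real random variables, each bounded by $B$
in absolute value and with variance at most $\sigma^2$. Since $e^x\le1+x+x^2$ for
$|x|\le1$,
\begin{equation}\label{eq:mgf}
\E\bigl[e^{\lambda S}\bigr]\le(1+\lambda^2\sigma^2)^n\le e^{n\lambda^2\sigma^2}
\qquad\text{whenever }|\lambda|\le1/B.
\end{equation}

\begin{proposition}\label{prop:prob}
Let $e/n\le t\le1$ and $0<\delta\le1$. Then
\begin{gather}
\E\|K_{1/n,t}*\mu^n\|_p^p\le C\Bigl(\frac{\ln(nt)}n\Bigr)^{p/2},\qquad
\E\|K_{t,\infty}*\mu^n\|_p^p\le C\Bigl(\frac{\ln n}n\Bigr)^{p/2},
\label{eq:moments}\\
\PP\bigl(\|P_t\mu^n-1\|_\infty>\delta\bigr)\le\frac Ct\,e^{-nt\delta^2/C}.
\label{eq:flat}
\end{gather}
\end{proposition}

\begin{proof}
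Taking $\lambda=\pm(B+\sigma\sqrt n)^{-1}$ in \eqref{eq:mgf} gives
$\E[e^{|\lambda S|}]\le2e$, and so $\E|S|^p\le C(B+\sigma\sqrt n)^p$. Apply this,
for fixed $x$ and $a\ge1/n$, to each component of $\sum_iK_{a,b}(x-X_i)$. We may
take $B=C\sqrt n$, by \eqref{eq:Ksup}, and $\sigma=\|K_{a,b}\|_2$. Dividing by
$n^p$ and integrating in $x$, we get
\[
\E\|K_{a,b}*\mu^n\|_p^p\le Cn^{-p/2}\bigl(1+\|K_{a,b}\|_2\bigr)^p,
\]
and \eqref{eq:moments} follows from \eqref{eq:Ktwo}.

For \eqref{eq:flat}, let $B=\|h_{t/2}\|_\infty$, so that $1\le B\le C/t$ by
\eqref{eq:theta}. For each $y$, the sum $S(y)=\sum_i(h_{t/2}(y-X_i)-1)$ satisfies
\eqref{eq:mgf} with $\sigma^2=B$. Since $n(P_t\mu^n-1)=h_{t/2}*S$, Jensen's
inequality gives, for $\lambda=\delta/(2B)$,
\[
\exp\bigl(\lambda n\|P_t\mu^n-1\|_\infty\bigr)
\le\bigl\|h_{t/2}*e^{\lambda|S|}\bigr\|_\infty
\le B\int_\T e^{\lambda|S|}\de\mm.
\]
The right hand side has expectation at most $2Be^{n\lambda^2B}$. By Markov's
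inequality, the probability in \eqref{eq:flat} is at most
$2Be^{n\lambda^2B-\lambda n\delta}=2Be^{-n\delta^2/(4B)}$.
\end{proof}

\section{Minima of finitely many translates}

Fix $c\ge0$. We call $g\in H^{1,q}(\T)$ a \emph{supersolution} if
\begin{equation}\label{eq:super}
\int_\T|\nabla g|^{q-2}\langle\nabla g,\nabla\eta\rangle\de\mm
\ge-c\int_\T\eta\de\mm\qquad\forall\eta\in H^{1,q}(\T),\ \eta\ge0.
\end{equation}
This property is preserved by translations and by the addition of constants. The
associated energy is
\[
\cF(f)=\int_\T\Bigl(\frac1q|\nabla f|^q+cf\Bigr)\de\mm.
\]

\begin{lemma}\label{lem:min}
If $g$ is a supersolution, then $\cF(\min\{f,g\})\le\cF(f)$ for all
$f\in H^{1,q}(\T)$.
\end{lemma}

\begin{proof}
Let $u=\min\{f,g\}$ and $\eta=f-u\ge0$. Almost everywhere,
\[
\frac1q|\nabla f|^q-\frac1q|\nabla u|^q
\ge|\nabla g|^{q-2}\langle\nabla g,\nabla\eta\rangle.
\]
Indeed, both sides vanish on $\{u=f\}$, while on $\{u=g\}$ this is the convexity
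of $|\cdot|^q/q$. Integrate and use \eqref{eq:super}.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\phi$ be a supersolution, let $Z\subset\R^2$ be a finite set containing $0$,
and put
\[
\psi(x)=\min_{z\in Z}\Bigl\{\phi(x-z)+\frac{|z|^p}p\Bigr\}.
\]
Then $\psi\le\phi$ and
\[
\int_\T(\phi-\psi)\de\mm\le\frac{e^c}q\int_\T|\nabla\phi|^q\de\mm.
\]
\end{proposition}

\begin{proof}
For $s\in[0,1]$ define
\[
g_z(s,x)=\phi(x-sz)+s\frac{|z|^p}p,\qquad u=\min_{z\in Z}g_z,\qquad
D(s)=\int_\T\bigl(\phi-u(s,\cdot)\bigr)\de\mm.
\]
Thus $u(0,\cdot)=\phi$ and $u(1,\cdot)=\psi$. Each $g_z(s,\cdot)$ is a
supersolution, and $g_0(s,\cdot)=\phi$, which gives $\psi\le\phi$. Starting from
$\phi$ and applying Lemma~\ref{lem:min} once for each $z\ne0$, we find
$\cF(u(s,\cdot))\le\cF(\phi)$, that is,
\begin{equation}\label{eq:energy}
\frac1q\int_\T|\nabla u(s,\cdot)|^q\de\mm
\le\frac1q\int_\T|\nabla\phi|^q\de\mm+cD(s).
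\end{equation}

On the other hand, $g_z\in H^{1,q}((0,1)\times\T)$, and by Young's inequality
\[
-\partial_sg_z=\langle\nabla g_z,z\rangle-\frac{|z|^p}p\le\frac1q|\nabla g_z|^q.
\]
The finitely many sets $\{u=g_z\}$ cover $(0,1)\times\T$, so
$u\in H^{1,q}((0,1)\times\T)$ satisfies $-\partial_su\le|\nabla u|^q/q$ almost
everywhere. The function $D$ belongs to $H^{1,q}(0,1)$, and it is continuous on
$[0,1]$ because translations are continuous in $L^1$. By \eqref{eq:energy},
\[
D'(s)=-\int_\T\partial_su\de\mm\le\frac1q\int_\T|\nabla\phi|^q\de\mm+cD(s)
\qquad\text{for a.e. }s.
\]
Since $D(0)=0$, integrating $(e^{-cs}D(s))'$ over $[0,1]$ gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:det}}

Write $I=\int_\T|\nabla\phi|^q\de\mm$.

\subsection{Upper bound}
The field $J=|\nabla\phi|^{q-2}\nabla\phi$ satisfies $\dive J=\rho_0-\rho_1$ and
$\|J\|_p^p=I$. Thus \eqref{eq:upper} is Proposition~\ref{prop:flux}(a) with
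$\kappa=1-\delta$.

\subsection{Lower bound}
Let $\sum_im_i\delta_{(x_i,y_i)}$ be an optimal coupling of $\mu$ and $\nu$; the
sum is finite. Choose $z_i\in\R^2$ with $y_i=x_i+z_i$ and
$|z_i|=\dist(x_i,y_i)$, and put $\beta_i=m_ih_t(\cdot-y_i)$. Then
\[
\rho_1=\sum_i\beta_i,\qquad\rho_0=\sum_i\beta_i(\cdot+z_i),\qquad
\sum_i|z_i|^p\int_\T\beta_i\de\mm=W_p^p(\mu,\nu).
\]
Since $\rho_1-\rho_0\ge-2\delta$, the function $\phi$ is a supersolution with
$c=2\delta$. Let $\psi$ be as in Proposition~\ref{prop:key}, with $Z$ consisting
of $0$ and the $z_i$. Then $\phi(\cdot-z_i)\ge\psi-|z_i|^p/p$, and therefore
\begin{equation}\label{eq:chain}
\begin{split}
\int_\T\phi\,(\rho_1-\rho_0)\de\mm
&=\sum_i\int_\T\bigl(\phi-\phi(\cdot-z_i)\bigr)\beta_i\de\mm\\
&\le\int_\T(\phi-\psi)\rho_1\de\mm+\frac1p\sum_i|z_i|^p\int_\T\beta_i\de\mm\\
&\le\frac{(1+\delta)e^{2\delta}}q\,I+\frac1pW_p^p(\mu,\nu).
\end{split}
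\end{equation}
The left hand side equals $I$, by \eqref{eq:pde}. As $1+\delta\le e^\delta$ and
$p/q=p-1$, this proves \eqref{eq:lower}. \qed

\begin{remark}
Although we do not need it, the same argument gives the comparison for arbitrary
probability densities with $\|\rho_i-1\|_\infty\le\delta<1$, which is
\cite[Theorem~1.2]{AVT}. The upper bound is unchanged. For the lower bound, let
$\pi$ be an optimal coupling of $\rho_0$ and $\rho_1$, and divide $\T$ into
squares $Q_a$ of side $1/\ell$. Let $z_{ab}$ be a shortest translation taking
$Q_a$ to $Q_b$, and let $\beta_{ab}=\ell^2\pi(Q_a\times Q_b)\mathbf 1_{Q_b}$.
Keeping the same $\phi$, the computation \eqref{eq:chain} gives
\[
\int_\T\phi\,(\rho_1^\ell-\rho_0^\ell)\de\mm
\le\frac{e^{3\delta}}q\,I
+\frac1p\Bigl(W_p(\rho_0,\rho_1)+\frac{\sqrt2}\ell\Bigr)^p,
\]
where $\rho_i^\ell$ is obtained by averaging $\rho_i$ on each square. Since
$\rho_i^\ell\to\rho_i$ in $L^p$ as $\ell\to\infty$, we obtain \eqref{eq:lower}
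with $W_p^p(\rho_0,\rho_1)$ on the left.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

Write $t=t_n$ and
\[
W=W_p(\mu^n,\nu^n),\qquad
N=\biggl(\int_\T|\nabla\phi_n|^q\de\mm\biggr)^{1/p},\qquad
r_n=\sqrt{\frac{\ln n}n}.
\]
For large $n$ we have $e/n\le t\le1$, and then
$n^{-1/2}\le\sqrt{\ln(nt)/n}\le\eps_nr_n$. The field
$K_{t,\infty}*(\nu^n-\mu^n)$ has divergence $P_t\mu^n-P_t\nu^n$. Hence
\eqref{eq:competitor}, together with \eqref{eq:moments} and \eqref{eq:Ksup},
gives
\begin{equation}\label{eq:N}
\|N\|_{L^p(\PP)}\le Cr_n\qquad\text{and}\qquad N\le C\sqrt n.
\end{equation}
Let $\delta=A\sqrt{\ln n/(nt)}$ and
\[
G=\bigl\{\|P_t\mu^n-1\|_\infty\le\delta,\ \|P_t\nu^n-1\|_\infty\le\delta\bigr\}.
\]
By \eqref{eq:flat} we can fix $A=A(p)$ so that, for large $n$,
\begin{equation}\label{eq:G}
\PP(G^c)\le Cn^{-p}\qquad\text{and}\qquad\delta\le A\eps_n\le\tfrac12.
\end{equation}

\subsection{Upper bound}
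The field $-K_{1/n,t}*\mu^n$ has divergence $P_{1/n}\mu^n-P_t\mu^n$. On $G$ we
have $P_t\mu^n\ge1/2$, so \eqref{eq:disp} and Proposition~\ref{prop:flux}(b) give
\[
W_p(\mu^n,P_t\mu^n)\le W_p(\mu^n,P_{1/n}\mu^n)+W_p(P_{1/n}\mu^n,P_t\mu^n)
\le Cn^{-1/2}+C\|K_{1/n,t}*\mu^n\|_p,
\]
and likewise for $\nu^n$. By the triangle inequality and \eqref{eq:upper}, on $G$,
\[
W-N\le C\bigl(\delta N+n^{-1/2}+\|K_{1/n,t}*\mu^n\|_p+\|K_{1/n,t}*\nu^n\|_p\bigr).
\]
On $G^c$ we use $W\le1$. Then \eqref{eq:moments}, \eqref{eq:N} and \eqref{eq:G}
yield
\[
\|(W-N)^+\|_{L^p(\PP)}\le C\delta r_n+C\sqrt{\frac{\ln(nt)}n}+\frac Cn
\le C\eps_nr_n.
\]

\subsection{Lower bound}
On $G$, inequality \eqref{eq:lower} gives $W^p\ge(1-C\delta)N^p$, and hence
$N-W\le C\delta N$. On $G^c$ we use $N\le C\sqrt n$. By \eqref{eq:N} and
\eqref{eq:G},
\[
\|(N-W)^+\|_{L^p(\PP)}\le C\delta r_n+C\sqrt n\;\PP(G^c)^{1/p}\le C\eps_nr_n.
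\]

The two bounds show that $\|W-N\|_{L^p(\PP)}\le C\eps_nr_n$, and so
$\|W+N\|_{L^p(\PP)}\le Cr_n$ by \eqref{eq:N}. Finally,
$|W^p-N^p|\le p\,|W-N|\,(W+N)^{p-1}$, and H\"older's inequality gives
\[
\E|W^p-N^p|\le p\,\|W-N\|_{L^p(\PP)}\|W+N\|_{L^p(\PP)}^{p-1}\le C\eps_nr_n^p,
\]
which is \eqref{eq:rate}. \qed

\begin{thebibliography}{AGGT26}

\bibitem[AKT84]{AKT}
M.~Ajtai, J.~Koml\'os and G.~Tusn\'ady, On optimal matchings,
\emph{Combinatorica} 4 (1984), 259--264.

\bibitem[AG19]{AG}
L.~Ambrosio and F.~Glaudo, Finer estimates on the 2-dimensional matching problem,
\emph{J. \'Ec. polytech. Math.} 6 (2019), 737--765.

\bibitem[AST19]{AST}
L.~Ambrosio, F.~Stra and D.~Trevisan, A PDE approach to a 2-dimensional matching
problem, \emph{Probab. Theory Related Fields} 173 (2019), 433--477.

\bibitem[AVT24]{AVT}
L.~Ambrosio, F.~Vitillaro and D.~Trevisan, Sharp PDE estimates for random
two-dimensional bipartite matching with power cost function,
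\emph{Rend. Lincei Mat. Appl.} 35 (2024), 323--342; arXiv:2405.09397.

\bibitem[AGGT26]{AGGT}
V.~Armegioiu, M.~Goldman, F.~Grotto and D.~Trevisan, Exact asymptotics for the 2D
Euclidean random matching problem, arXiv:2609.08717 (2026).

\bibitem[CLPS14]{CLPS}
S.~Caracciolo, C.~Lucibello, G.~Parisi and G.~Sicuro, Scaling hypothesis for the
Euclidean bipartite matching problem, \emph{Phys. Rev. E} 90 (2014), 012118.

\bibitem[DM90]{DM}
B.~Dacorogna and J.~Moser, On a partial differential equation involving the
Jacobian determinant, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7
(1990), 1--26.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of
second order}, Springer, 2001.

\bibitem[HK23]{HK}
K.~Hamm and V.~Khurana, Structured approximations of measures, arXiv:2310.09149.

\bibitem[HKM93]{HKM}
J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear potential theory of
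degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem[JJ12]{JJ}
V.~Julin and P.~Juutinen, A new proof for the equivalence of weak and viscosity
solutions for the $p$-Laplace equation, \emph{Comm. Partial Differential
Equations} 37 (2012), 934--946.

\bibitem[JLM01]{JLM}
P.~Juutinen, P.~Lindqvist and J.~J.~Manfredi, On the equivalence of viscosity
solutions and weak solutions for a quasi-linear equation, \emph{SIAM J. Math.
Anal.} 33 (2001), 699--717.

\bibitem[Le17]{Le}
M.~Ledoux, On optimal matching of Gaussian samples, \emph{Zap. Nauchn. Sem. POMI}
457 (2017), 226--264.

\bibitem[Lo06]{Lo}
G.~Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded
density, \emph{J. Math. Pures Appl.} 86 (2006), 68--79.

\bibitem[Mc97]{Mc}
R.~J.~McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128
(1997), 153--179.

\bibitem[Pe18]{Pe}
R.~Peyre, Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and
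localization of Wasserstein distance, \emph{ESAIM Control Optim. Calc. Var.} 24
(2018), 1489--1501.

\end{thebibliography}

\end{document}
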